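\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Convergent energy levels and decay rates of massive scalars around black holes in Gravity's Rainbow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quasi-bound levels of a massive scalar around a Schwarzschild or subextremal Kerr black hole in Gravity's Rainbow, with General Relativity as a special case. We prove that, at small gravitational coupling $\alpha$, each level is a convergent power series in $\alpha$ and $\alpha^2\ln\alpha$, on a domain independent of the principal quantum number. Next, we compute the first logarithm of every level, the energies through order $\alpha^7$, and the decay and superradiant rates through relative order $\alpha^2$. Finally, we show that the confluent Heun polynomial states formerly used to quantize the Schwarzschild problem do not exist at any coupling.
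\end{abstract}

\maketitle

\section{Introduction}

A black hole of mass $M$ binds a light scalar of mass $m$ much as a proton binds an electron, with $\alpha=Mm$ in the role of the fine structure constant (we set $G=c=\hbar=1$). The horizon, however, exchanges energy with the field. The levels of this gravitational atom are therefore complex, and some of them grow in time when the hole rotates \cite{Detweiler,Dolan}.

In Gravity's Rainbow \cite{MS} the metric depends on the frequency $\omega$ of the probe through two functions, $f(\omega)$ and $g(\omega)$. Bezerra, Christiansen, Cunha and Muniz \cite{BCCM} solved the Klein-Gordon equation in the rainbow Schwarzschild metric in terms of confluent Heun functions, for
\beq\label{fg}
f=1,\qquad g=\sqrt{1-\xi(\omega/\omega_P)^s},
\eeq
where $\omega_P$ is the Planck frequency. To obtain a spectrum they imposed one of the two conditions under which a Heun series terminates. This gave corrected Bohr levels for $s=2$, independent of the angular momentum, and no acceptable level for $s=1$.

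More is known in General Relativity. Perturbation theory and matched expansions give the energies through the hyperfine order $\alpha^5$ \cite{Baumann}, and further terms were recently found by Bo\v{s}kovi\'c and Savi\'c \cite{BS}. The leading rates are due to Detweiler \cite{Detweiler}, up to a factor of two \cite{Pani}, and Bao, Xu and Zhang added a next-to-leading correction \cite{Bao}. Exact quantization conditions have been written in terms of instanton series \cite{AGH,Ge}. The coefficients of those series have poles at integer values of the renormalized angular momentum, which is the point approached as $\alpha\to0$. On the rigorous side, Pach\'on \cite{Pachon} proved the $\alpha^4$ term and the leading width for Schwarzschild, and showed that the levels of spherical stars are analytic in $c^{-2}$ when the metric is. We know of no convergence result in the presence of a horizon.

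In this work we prove that the black hole levels are convergent series in $\alpha$ and $\alpha^2\ln\alpha$, Eq.~(\ref{series}), and that the logarithm is present in every level, Eq.~(\ref{firstlog}). The idea is to isolate the two resonant terms of the Heun recurrence, which removes the poles. The same calculation gives the $l=0$ energies through $\alpha^7$, Eq.~(\ref{swave}), and the complete relative $\alpha^2\ln\alpha$ and $\alpha^2$ corrections to the rates, Eq.~(\ref{rate}). To our knowledge these results are new even for $f=g=1$.

Section II contains the solutions, the quantization condition, the levels and their rates, the rainbow corrections and the discussion of polynomial states. Section III compares the results with the literature.

\section{Massive Scalar Field in Rainbow Schwarzschild and Kerr Spacetimes}

Two-sided series with a Floquet exponent, fixed by continued fractions, are a standard tool for black hole perturbations \cite{Leaver,MST}. Reading connection coefficients from the late terms of a series is also a known method \cite{LN}, and a reduction to two resonant roots appears in recent work on massless scattering \cite{Compton}. We combine these ideas in a form that yields uniform estimates.

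\subsection{Solutions}

The rainbow line element is $g^{-2}$ times the Kerr line element with $t$ replaced by $gt/f$. We denote the dimensionless spin by $\chi$ and assume $0\le\chi\le\chi_0<1$. The background of Ref.~\cite{BCCM} has $\chi=0$. A mode proportional to $e^{-i\omega t+im_l\phi}$ obeys the ordinary Kerr equation with frequency $\tilde\omega=f\omega/g$ and mass $\tilde m=m/g$, where $f$ and $g$ are continued analytically to complex $\omega$. Let us define
\begin{gather}
\alpha=M\tilde m,\qquad \epsilon=2M\tilde\omega,\qquad p^2=\alpha^2-\frac{\epsilon^2}{4},\qquad \nu=\frac{\alpha^2-2p^2}{p},\nonumber\\
\kappa=\sqrt{1-\chi^2},\qquad w=\chi m_l,\qquad \tau=\frac{\epsilon-w}{\kappa},\qquad k=2\kappa p,\label{defs}
\end{gather}
together with $L=l(l+1)$ and $K=4L-3$. The horizons lie at $r_\pm=M(1\pm\kappa)$. In the variable $z=(r-r_-)/(r_+-r_-)$, the radial equation \cite{Detweiler} takes the confluent Heun form
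\beq\label{radial}
[z(z-1)R']'+\left[-k^2z(z-1)+k\nu(2z-1)+\frac{(\epsilon+\tau)^2}{4(z-1)}-\frac{(\epsilon-\tau)^2}{4z}-\Lambda\right]R=0,
\eeq
where
\beq\label{Lambda}
\Lambda=A-6\alpha^2+(8-\chi^2)p^2,\qquad A=L+\frac{2L-2m_l^2-1}{K}\chi^2p^2+O(p^4).
\eeq
Here $A$ is the spheroidal eigenvalue, which is analytic near $p=0$.

We write $(\mu_1,\mu_2,\mu_3)=(-i\epsilon,-i\tau,\nu)$, $S=\mu_1+\mu_2$ and
\beq
B(y)=\prod_{i=1}^3(y-\mu_i)=y^3-S_1y^2+S_2y-S_3 .
\eeq
A quasi-bound state is a solution that is ingoing at the horizon and decays at infinity. That is, $(z-1)^{-S/2}R$ is analytic at $z=1$, and $R\sim e^{-kz}z^{\nu-1}$ with $\re k>0$.

Inserting
\beq\label{floquet}
R=e^{-kz}(1-1/z)^{S/2}\,Y,\qquad Y=\sum_{j=-\infty}^{\infty}c_jz^{j+\sigma}
\eeq
into Eq.~(\ref{radial}), we find
\beq\label{rec}
d_jc_j=a_{j+1}c_{j+1}+q_jc_{j-1},
\eeq
with
\begin{gather}
d_j=(j+\sigma)(j+\sigma+1)-\Lambda+k(2j+2\sigma+1-S_1),\nonumber\\
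a_j=(j+\sigma-\mu_1)(j+\sigma-\mu_2),\qquad q_j=2k(j+\sigma-\nu).
\end{gather}
We also set $b_j=a_jq_j=2kB(j+\sigma)$.

Let us treat $\alpha$ and $\nu$ as independent complex variables, with $|\alpha|$ small and $\re\nu>l+1/4$. Then
\beq\label{pe}
p=\frac{2\alpha^2/\nu}{1+\sqrt{1+8\alpha^2/\nu^2}},\qquad \epsilon=2\alpha\sqrt{1-p^2/\alpha^2}.
\eeq
The coefficients $d_j$ and $b_j$ depend linearly on the five quantities
\beq\label{five}
\Lambda-L,\quad k,\quad kS_1,\quad kS_2,\quad kS_3,
\eeq
all of which are analytic and $O(\alpha^2)$. The constants in our estimates depend on $l$ and $\chi_0$, but not on $\nu$.

We first solve the two tails of the recurrence. Take $|\sigma|<1/3$ and $e_j=(j+\sigma-l)(j+\sigma+l+1)$, the value of $d_j$ at $\alpha=0$. Apart from the resonant indices $j=l$ and $j=-l-1$, $|e_j|$ is bounded below by a multiple of $(1+|j|)^2$. Consider
\beq\label{cf}
u_j=d_j-\frac{b_{j+1}}{u_{j+1}}\quad(j>l),\qquad v_j=d_j-\frac{b_j}{v_{j-1}}\quad(j<-l-1).
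\eeq
In these ranges $d_j-e_j=O(\alpha^2j)$ and $b_j=O(\alpha^2j^3)$. The right-hand sides thus define contractions on the sets $\sup|u_j/e_j-1|\le1/2$ and $\sup|v_j/e_j-1|\le1/2$. Their fixed points are analytic in all parameters and equal $e_j[1+O(\alpha^2/j)]$. When this is inserted again in Eq.~(\ref{cf}), the terms $2kj$ cancel, so that $u_j-e_j$ and $v_j-e_j$ are $O(\alpha^2)$. Hence the products
\beq
U=\prod_{j>l}\frac{u_j}{e_j},\qquad V=\prod_{j<-l-1}\frac{v_j}{e_j}
\eeq
converge, are analytic and equal $1+O(\alpha^2)$. The choice
\beq\label{tails}
c_j=\frac{q_j}{u_j}c_{j-1}\quad(j>l),\qquad c_j=\frac{a_{j+1}}{v_j}c_{j+1}\quad(j<-l-1)
\eeq
solves Eq.~(\ref{rec}) in both tails, and the series converges for $|z|>1$.

The $2l$ equations with $-l\le j\le l-1$ have determinant
\beq
D=\prod_{i=1}^{2l}(i^2-\sigma^2)+O(\alpha^2)\neq0 .
\eeq
Eliminating the corresponding $c_j$ leaves only the resonant pair,
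\beq\label{pair}
F_+c_l=\frac{c_{-l-1}}{D}\prod_{j=-l}^{l}q_j,\qquad F_-c_{-l-1}=\frac{c_l}{D}\prod_{j=-l}^{l}a_j,
\eeq
where, in continued fraction notation,
\begin{align}
F_+&=d_l-\frac{b_{l+1}}{u_{l+1}}-\frac{b_l}{d_{l-1}-}\,\frac{b_{l-1}}{d_{l-2}-}\cdots\frac{b_{-l+1}}{d_{-l}},\nonumber\\
F_-&=d_{-l-1}-\frac{b_{-l-1}}{v_{-l-2}}-\frac{b_{-l}}{d_{-l}-}\,\frac{b_{-l+1}}{d_{-l+1}-}\cdots\frac{b_{l-1}}{d_{l-1}}.\label{F}
\end{align}
For $l=0$ the finite fractions are absent and $D=1$. The reflection
\beq\label{refl}
(\sigma,k,\mu_i)\to(-\sigma,-k,-\mu_i)\quad\text{at fixed }\Lambda
\eeq
sends $d_j$ to $d_{-1-j}$ and $b_j$ to $b_{-j}$. It therefore preserves $D$ and exchanges $F_+$ with $F_-$.

Since $F_\pm=\sigma[\sigma\pm(2l+1)]+O(\alpha^2)$, each of these functions has a single zero $\sigma_\pm$ in $|\sigma|\le1/4$, which is simple and analytic in the parameters. Up to $O(\alpha^4)$,
\beq\label{F0}
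F_+(0)=L-\Lambda-\frac{kS_3}{L}\quad(l\ge1),\qquad F_+(0)=-\Lambda-k(S_2-S_3)\quad(l=0).
\eeq
The terms containing $k$ are $O(\alpha^3)$, because $\mu_1=O(\alpha)$ and, for $l=0$, also $\mu_2=O(\alpha)$. Using the reflection, we get $\sigma_\pm=\mp6\alpha^2/(2l+1)+O(\alpha^3)$.

Let us define
\beq\label{NP}
N(\sigma)=-\frac{D^2F_+F_-}{(\sigma-\sigma_+)(\sigma-\sigma_-)},\qquad P(\sigma)=\frac1{N}\prod_{j=-l}^{l}b_j .
\eeq
The function $N$ is analytic and has no zeros. At $\alpha=\sigma=0$ it equals $N_0=[(2l)!\,(2l+1)!]^2$. The system (\ref{pair}) has a nonzero solution when
\beq\label{W}
W(\sigma)\equiv(\sigma-\sigma_+)(\sigma-\sigma_-)+P(\sigma)=0 .
\eeq
As $P=O(\alpha^{4l+2})$, Rouch\'e's theorem gives exactly two roots in $|\sigma|<1/4$. For $\sigma=\alpha^2y$ we have $P=O(\alpha^7)$ if $l\ge1$, and $P=-2kS_3+O(\alpha^5)=16\alpha^4+O(\alpha^5)$ if $l=0$. Thus Eq.~(\ref{W}) reads $y^2=36/(2l+1)^2-16\delta_{l0}+O(\alpha)$, whose roots are simple and analytic. For $\alpha\ne0$ they give two independent solutions (\ref{floquet}). Their Wronskian is a multiple of $1/[z(z-1)]$, so the two exponents add up to an integer, which must be zero. We call them $\pm\eta$, with
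\beq\label{eta}
\eta=-\frac{6\alpha^2}{2l+1}+O(\alpha^3)\quad(l\ge1),\qquad \eta=-2\sqrt5\,\alpha^2+O(\alpha^3)\quad(l=0).
\eeq
The number $l+\eta$ is the renormalized angular momentum of Ref.~\cite{MST}.

We will need one more relation. Write $W=(\sigma^2-\eta^2)Z$, with $Z$ free of zeros. On $|\sigma|=1/4$, the logarithm of $W/[(\sigma-\sigma_+)(\sigma-\sigma_-)]$ is $O(\alpha^{4l+2})$, and $\ln Z$ is the part of its Laurent series with non-negative powers. Hence $Z=1+O(\alpha^{4l+2})$ near the origin, and setting $\sigma=\sigma_+$ gives
\beq\label{gap}
\sigma_+^2-\eta^2=P(\sigma_+)\,[1+O(\alpha^{4l+2})].
\eeq

\subsection{Exact Quantization Condition}

Let $|\arg\alpha|<\pi/8$ and $\re k>0$. For $\sigma=\pm\eta$ we solve Eq.~(\ref{pair}) by taking $c_{-l-1}=F_+$ and $c_l=D^{-1}\prod_{j=-l}^lq_j$, which is nonzero. The products arising from Eq.~(\ref{tails}) are ratios of gamma functions, apart from the partial products of $U$ and $V$. By Stirling's formula, as $j\to+\infty$,
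\beq
c_j=[G(\sigma)+o(1)]\frac{(2k)^{j+\sigma}}{\Gamma(j+\sigma+\nu+2)},\qquad c_{-j}=[H(\sigma)+o(1)]\,j^{S-1},
\eeq
where
\begin{align}
G(\sigma)&=\frac{(2k)^{l+1-\sigma}\,\Gamma(1+\sigma)\Gamma(2l+2+\sigma)}{DU\,\Gamma(\sigma-l-\nu)},\nonumber\\
H(\sigma)&=\frac{F_+\,\Gamma(1-\sigma)\Gamma(2l+2-\sigma)}{V\,\Gamma(l+1+\mu_1-\sigma)\Gamma(l+1+\mu_2-\sigma)} .
\end{align}

These are the amplitudes of the two forbidden waves. Indeed, $\sum_{j\ge0}y^j/\Gamma(j+\beta)\sim y^{1-\beta}e^y$ as $y\to+\infty$, so that $R=[G+o(1)](2kz)^{-\nu-1}e^{kz}$ along the ray $kz>0$. The solution that decays on this ray decays in the whole sector $\re kz>0$, which contains the positive axis. Thus $G$ measures the growing part.

At $z=1$, which is its only singularity on the unit circle, $Y$ is an analytic function plus $(1-1/z)^{-S}$ times another analytic function. By Darboux's theorem \cite{Olver}, a singular term $C(1-1/z)^{-S}$ produces $c_{-j}\sim Cj^{S-1}/\Gamma(S)$. The outgoing amplitude is therefore $\Gamma(S)H$. If $S=0$, the singular term is instead $-H\ln(1-1/z)$.

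A combination of the two solutions is free of both waves if and only if $G(\eta)H(-\eta)=G(-\eta)H(\eta)$. Applying the reflection formula to $\Gamma(\sigma-l-\nu)$, this becomes
\beq\label{sines}
(\sigma_++\eta)\sin\pi(\nu-\eta)=e^{2\eta\Phi}(\sigma_+-\eta)\sin\pi(\nu+\eta),
\eeq
where
\begin{gather}
\Phi=\ln2k+\frac{\ln E(-\eta)-\ln E(\eta)}{2\eta},\nonumber\\
E(\sigma)=\frac{\Gamma(1+\sigma)\Gamma(2l+2+\sigma)}{\Gamma(1-\sigma)\Gamma(2l+2-\sigma)}\,\frac{(\sigma-\sigma_+)V}{F_+DU}\prod_{i=1}^3\Gamma(l+1+\mu_i-\sigma).
\end{gather}
The function $E$ is analytic and has no zeros in $|\sigma|\le1/4$. At $\alpha=0$, $F_+D/(\sigma-\sigma_+)$ is $\sigma+2l+1$ times an even function. Therefore, with $\psi=\Gamma'/\Gamma$,
\beq\label{Phi}
\Phi=\ln2k+\sum_{i=1}^3\psi(l+1+\mu_i)-2\psi(1)-2\psi(2l+2)+\frac1{2l+1}+O(\alpha^2).
\eeq
Since $2k\nu=4\kappa\alpha^2[1+O(\alpha^2)]$ and $\psi(l+1+\nu)-\ln\nu$ is bounded, the function $\hat\Phi=\Phi-2\ln\alpha$ is analytic in $(\alpha,\nu)$ and bounded uniformly in $\nu$. In particular $\eta\Phi$ is small. Expanding the sines in Eq.~(\ref{sines}), we arrive at the exact condition
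\beq\label{quant}
\tan\pi\nu=\frac{\tan\pi\eta}{\eta}\,X,\qquad X=\sigma_++\frac{\sigma_+^2-\eta^2}{\eta\coth\eta\Phi-\sigma_+}.
\eeq
It has the form of a quantum defect relation of atomic physics \cite{Seaton}.

\subsection{Convergent Energy Levels}

Let us now regard $\zeta=\alpha^2\ln\alpha$ as an independent variable. Then $\eta\Phi=(\eta/\alpha^2)(2\zeta+\alpha^2\hat\Phi)$ is analytic and small, while $\sigma_+/\eta$ is analytic and bounded, by Eq.~(\ref{eta}). Writing
\beq
X=\frac{\sigma_+-\eta\tanh\eta\Phi}{1-(\sigma_+/\eta)\tanh\eta\Phi},
\eeq
we see that, for some $r_*>0$, $X/\alpha^2$ is analytic and bounded on $|\alpha|,|\zeta|<r_*$, $\re\nu>l+1/4$. Equation (\ref{quant}) is equivalent to
\beq\label{fixed}
\nu=n+\delta,\qquad \delta(\alpha,\zeta,\nu)=\frac1\pi\arctan\left(\frac{\tan\pi\eta}{\eta}X\right)=O(\alpha^2),
\eeq
with $n$ an integer. Cauchy's estimate gives $\partial_\nu\delta=O(\alpha^2)$ for $\re\nu\ge l+1/2$. After decreasing $r_*$, the map $\nu\mapsto n+\delta$ is thus a contraction of the disk $|\nu-n|\le1/2$, for all $n\ge l+1$ at once. Its fixed point $\nu_n$ is a uniform limit of analytic functions of $(\alpha,\zeta)$, and it has $\re k>0$ when $|\arg\alpha|<\pi/8$. Every root with $\re\nu\ge l+1/2$ lies in one of these disks. We have proved our main result.

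\emph{Given $l$ and $\chi_0<1$, there are constants $C$ and $r_*$ such that, for all sufficiently small $\alpha\neq0$ with $|\arg\alpha|<\pi/8$, the quasi-bound states with $\re\nu\ge l+1/2$ are exactly those with $\nu=\nu_n$, $n=l+1,l+2,\dots$, where}
\beq\label{series}
\nu_n=n+\alpha^2\sum_{i,j\ge0}C^{(n)}_{ij}\,\alpha^i(\alpha^2\ln\alpha)^j,\qquad |C^{(n)}_{ij}|\le C\,r_*^{-i-j}.
\eeq

By Eq.~(\ref{pe}), the energy $\mathcal E_n(\alpha)=\tilde\omega/\tilde m=\sqrt{1-p^2/\alpha^2}$ is a convergent series of the same kind. With $x=\nu_n-n$, it begins as
\beq\label{energy}
\mathcal E_n=1-\frac{\alpha^2}{2n^2}+\frac{15\alpha^4}{8n^4}-\frac{145\alpha^6}{16n^6}+\frac{\alpha^2x}{n^3}\left(1-\frac{3x}{2n}-\frac{15\alpha^2}{2n^2}\right)+O(\alpha^8).
\eeq
To evaluate $x$, notice that $\delta=\eta$ at $X=\eta$ and $\partial\delta/\partial X=1+O(\alpha^4)$. Hence $x=X+O(\alpha^6)$.

\emph{The first logarithm.} The variable $\zeta$ enters only through $\Phi$, and $\partial X/\partial\Phi=(\sigma_+^2-\eta^2)[1+O(\eta\Phi)]$. Put $\rho=|\alpha|+|w|$. For $\sigma=O(\alpha^2)$ and $\nu=n+O(\alpha^2)$, Eq.~(\ref{NP}) gives $P=2\mathcal C\alpha^{4l+3}[2\alpha-w+O(\alpha\rho)]$, with
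\beq\label{C}
\mathcal C=\left(\frac4n\right)^{2l+1}\frac{(n+l)!\,(l!)^2}{(n-l-1)!\,N_0}\prod_{j=1}^l(\kappa^2j^2+w^2)>0 .
\eeq
By Eq.~(\ref{gap}), the terms of Eq.~(\ref{series}) that contain logarithms add up to
\beq\label{firstlog}
4\,\mathcal C\,\alpha^{4l+3}\,[2\alpha-w+O(\alpha\rho)]\ln\alpha .
\eeq
The first logarithm in $\mathcal E_n$ is thus $-4w\mathcal Cn^{-3}\alpha^{4l+5}\ln\alpha$ if $w\ne0$, and $8\mathcal Cn^{-3}\alpha^{4l+6}\ln\alpha$ if $w=0$. No level is a pure power series in $\alpha$.

\emph{States with $l=0$.} Here $w=0$, $S=O(\alpha)$ and $T\equiv\mu_1\mu_2=O(\alpha^2)$. Equation (\ref{F0}) gives $\sigma_+=\Lambda+k\nu S+O(\alpha^4)$. At $\sigma=\sigma_+$ we then have
\beq
u_1=d_1-\frac{b_2}{6}+O(\alpha^4)=2+2\sigma_++\frac k3(1+\nu)(1+S)+O(\alpha^4),
\eeq
and the equation $d_0=b_1/u_1$ becomes
\beq\label{s0}
\sigma_+(1+\sigma_+)=\Lambda+k\nu S-k(\nu-1)T-k(\nu+S)\sigma_++\frac{k^2}{6}(\nu^2-1)+O(\alpha^6).
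\eeq
At $\nu=\nu_n$ we have $k\nu S=-4i(1+\kappa)\alpha^3[1-5\alpha^2/(2n^2)]+O(\alpha^7)$. Also $k=2\kappa\alpha^2/n$ and $kT=-8\alpha^4/n$, with relative errors $O(\alpha^2)$. Solving Eq.~(\ref{s0}) by iteration yields
\begin{align}
\sigma_+={}&-6\alpha^2+\left(\frac{22}{3n^2}-\frac8n-28+12\kappa+\frac{2\kappa^2}3\right)\alpha^4\nonumber\\
&-i(1+\kappa)\left[4\alpha^3-\left(\frac{10}{n^2}-\frac{24}n-48+8\kappa\right)\alpha^5\right]+O(\alpha^6).
\end{align}
The rest of $X$ is $P(\sigma_+)\Phi+O(\alpha^6\ln^2\alpha)$, where
\begin{gather}
P(\sigma_+)=-2k\nu(T-S\sigma_+)+O(\alpha^6)=16\alpha^4+48i(1+\kappa)\alpha^5+O(\alpha^6),\nonumber\\
\Phi=\mathcal L-1+\frac1{2n}-\frac{i\pi^2(1+\kappa)}{3\kappa}\alpha+O(\alpha^2),\nonumber\\
\mathcal L\equiv\ln\frac{4\kappa\alpha^2}{n}+\psi(n+1)-2\psi(1)-\frac1{2n}.
\end{gather}
Adding the two parts, we obtain
\begin{align}
x={}&-6\alpha^2+\left(16\mathcal L+\frac{22}{3n^2}-44+12\kappa+\frac{2\kappa^2}{3}\right)\alpha^4\nonumber\\
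&-4i(1+\kappa)\alpha^3\left[1-\left(12\mathcal L+\frac5{2n^2}-24+2\kappa-\frac{4\pi^2}{3\kappa}\right)\alpha^2\right]+O(\alpha^6\ln^2\alpha).\label{swave}
\end{align}
With Eq.~(\ref{energy}), this fixes the complex energies through $\alpha^7$. It includes a shift $32\alpha^6\ln\alpha/n^3$ that is independent of the spin.

\emph{States with $l\ge1$.} Now $x=\sigma_++O(\alpha^6)$. Put $y=l+\sigma_+$, $J=y(y+1)$ and
\beq
\beta=\frac{B(y+1)}{y+1}-\frac{B(y)}y=2y+1-S_1+\frac{S_3}{J}.
\eeq
We have $d_{l+1}=d_l+2(y+1)+2k$ and $d_{l-1}=d_l-2y-2k$. Keeping two steps of each continued fraction, $F_+=0$ becomes
\beq\label{second}
d_l=k\beta-\frac{k^2}2\left[\frac{B(y+1)}{(y+1)^2}I_++\frac{B(y)}{y^2}I_-\right]+O(\alpha^6),
\eeq
where
\begin{align}
I_+&\equiv\beta+2-\frac{B(y+2)}{2y+3}=-\frac{(y+1)B(y)}{y(2y+1)}-\frac{B(-y-1)}{(y+1)(2y+1)(2y+3)},\nonumber\\
I_-&\equiv\beta-2+\frac{B(y-1)}{2y-1}=\frac{yB(y+1)}{(y+1)(2y+1)}+\frac{B(-y)}{y(4y^2-1)}.
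\end{align}
The second forms hold because the third divided difference of a monic cubic is one. The products $B(y)B(y+1)$ cancel in Eq.~(\ref{second}), leaving the analogue of the second-order formula of Ref.~\cite{MST},
\beq
J=\Lambda+\frac{kS_3}{J}-\frac{k^2}2[h(y+1)-h(y)]+O(\alpha^6),\qquad h(y)=\frac{\prod_i(y^2-\mu_i^2)}{y^3(4y^2-1)}.
\eeq
Up to $O(\alpha^6)$, the ingredients are Eq.~(\ref{Lambda}) with $p^2=\alpha^4/n^2$ and
\begin{gather}
kS_3=4w\alpha^3-8\alpha^4-\frac{10w\alpha^5}{n^2},\qquad \sigma_+=\frac{J-L}{2l+1}-\frac{(J-L)^2}{(2l+1)^3},\nonumber\\
\frac{k^2}2[h(y+1)-h(y)]=\frac{2\alpha^4}{Kn^2}\left[\kappa^2(L-1+n^2)+(w^2-4w\alpha)\left(\frac{3n^2}L-1\right)\right].
\end{gather}
Collecting terms,
\begin{align}
(2l+1)\,x={}&-6\alpha^2+\frac{4w}L\alpha^3+\left[\frac{30L-22}{Kn^2}-\frac8L-\frac2K-\frac{36}{(2l+1)^2}+\frac{2\chi^2(L-3m_l^2)}{LK}\right]\alpha^4\nonumber\\
&+2w\left[\frac{12}{L^2}+\frac{12}{LK}+\frac{24}{L(2l+1)^2}-\frac1{n^2}\left(\frac5L+\frac4K\right)\right]\alpha^5+O(\alpha^6).\label{lwave}
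\end{align}
The first two terms reproduce the fine and hyperfine structure of Ref.~\cite{Baumann}. The others concern the orders studied in Ref.~\cite{BS}. We have not compared the two calculations term by term, and claim no priority for these coefficients.

\subsection{Decay and Growth Rates}

For $l\ge1$ the imaginary part of $\nu_n$ lies inside the remainder of Eq.~(\ref{lwave}), but it can be extracted from the exact condition. Take $\alpha>0$ and evaluate all quantities at the real point $\nu=\re\nu_n$. Equation (\ref{radial}) then has real coefficients, so $\bar\eta=\pm\eta$, and Eq.~(\ref{eta}) shows that $\eta$ is real. We first compute $P(\eta)e^{2\eta\Phi}$, beginning with its denominator $N(\eta)$.

The function $\ln N$ is a power series with real coefficients in $\sigma$ and the quantities (\ref{five}), and its nonlinear terms are $O(\alpha^4)$ at $\sigma=\eta$. The reflection (\ref{refl}) forbids linear terms in $\sigma$, $k$ and $kS_2$. The linear term in $kS_1$ vanishes too. To see this, denote by a dot the derivative with respect to $kS_1$, taken where the quantities (\ref{five}) vanish. Then $\dot d_j=-1$ and $\dot b_j=-2(j+\sigma)^2$. At $\sigma=0$, where $e_j-e_{j-1}=2j$ and $e_{l-1}=e_{-l}=-2l$,
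\beq
\frac{\dot D}{D}=-\sum_{j=-l}^{l-1}\frac1{e_j}+\sum_{j=-l+1}^{l-1}\left(\frac j{e_{j-1}}-\frac j{e_j}\right)=-\frac l{e_{l-1}}-\frac l{e_{-l}}=1 .
\eeq
On the other hand,
\beq
\dot F_+=-1+\frac{2(l+1+\sigma)^2}{e_{l+1}}+\frac{2(l+\sigma)^2}{e_{l-1}}=-(2l+1)\sigma+O(\sigma^2).
\eeq
Each factor $F_\pm/(\sigma-\sigma_\pm)$ thus has logarithmic derivative $-1$, and together they cancel the contribution of $D^2$.

The term in $kS_3$ is real and $O(\alpha^3)$. For the term in $\Lambda-L$, put $k=kS_i=0$ and $\Lambda=(l+y)(l+y+1)$, so that $N(0)=(2l+1+y)^2\prod_{i=1}^{2l}(i+y)^4$. The actual value of $\Lambda$ corresponds to a real $y=\eta+O(\alpha^3)$. Altogether,
\beq\label{N}
\ln\frac{N(\eta)}{N_0}=2\eta\,[\psi(2l+1)+\psi(2l+2)-2\psi(1)]+\mathcal R+O(\alpha^4),
\eeq
with $\mathcal R$ real and $O(\alpha^3)$.

We turn to the numerator. For $\sigma=O(\alpha^2)$ we have $P=O(\alpha^{4l+3}\rho)$ and $P'=O(\alpha^{4l+2}\rho)$. Equations (\ref{gap}) and (\ref{fixed}) then show that $\sigma_+-\eta$ and $\nu-n-\eta$ are $O(\alpha^{4l+1}\rho)$. The factor of $Pe^{2\eta\Phi}$ that involves $\mu_3$ is therefore
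\beq\label{f3}
e^{2\eta\psi(l+1+\nu)}\prod_{j=-l}^l(j+\eta-\nu)=-\frac{\Gamma(n+l+1+2\eta)}{(n-l-1)!}\,[1+O(\alpha^4)].
\eeq
For $y=\epsilon$ or $\tau$ we use $2\im\psi(l+1+iy)=\pi\coth\pi y-1/y-\sum_{j=1}^l2y/(j^2+y^2)$, which gives
\begin{align}
e^{2\eta\psi(l+1-iy)}\prod_{j=-l}^l(j+\eta+iy)={}&(-1)^le^{2\eta\re\psi(l+1+iy)}\prod_{j=1}^l(j^2+y^2)\nonumber\\
&\times\left[iy+\pi\eta y\coth\pi y+O\big(\eta^2|y|+|\eta|^3\big)\right].\label{f12}
\end{align}
The product of the two square brackets is $O(\alpha\rho)$, and its imaginary part is
\beq\label{cross}
\pi\eta\,\epsilon\tau(\coth\pi\epsilon+\coth\pi\tau)+O(\alpha^5\rho).
\eeq
These formulas also show that $\im P(\eta)=O(\alpha^{4l+4}\rho)$.

We can now evaluate $\im X$. Equation (\ref{gap}) gives $\sigma_+^2-\eta^2=P(\eta)+O(\alpha^{8l+3}\rho)$. Since $\eta$ is real,
\beq
\im\sigma_+=\frac{\im(\sigma_+^2)}{2\re\sigma_+}=\frac{\im P(\eta)}{2\eta}+O(\alpha^{8l+1}\rho).
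\eeq
Within the same error, the second term of $X$ is $P(\eta)/(\eta\coth\eta\Phi-\eta)=P(\eta)(e^{2\eta\Phi}-1)/2\eta$. As $8l+1\ge4l+5$,
\beq\label{ImX}
\im X=\frac{\im[P(\eta)e^{2\eta\Phi}]}{2\eta}+O(\alpha^{4l+5}\rho).
\eeq
The leading term of $\delta$ does not depend on $\nu$, so $\partial_\nu\delta=O(\alpha^3)$. Hence $\im\nu_n=\im X\,[1+O(\alpha^3)]$.

Let us insert Eqs.~(\ref{Phi}) and (\ref{N})--(\ref{cross}) into Eq.~(\ref{ImX}), and use $|\Gamma(l+1+iy)|^2=(\pi y/\sinh\pi y)\prod_{j=1}^l(j^2+y^2)$. The remaining digamma functions form the factor
\[
\exp\{2\eta[\re\psi(l+1+i\epsilon)+\re\psi(l+1+i\tau)-2\psi(2l+1)-2\psi(2l+2)]\},
\]
which shifts $l$ to $l+\eta$ in the corresponding gamma functions, up to $O(\eta^2)$. With $\lambda=l+\re x=l+\eta+O(\alpha^5)$, the result is
\begin{align}
\im\nu_n={}&-\frac{(2k)^{2\lambda+1}\,\Gamma(n-l+2\lambda+1)\,|\Gamma(\lambda+1+i\epsilon)\Gamma(\lambda+1+i\tau)|^2}{2\pi\,(n-l-1)!\,[\Gamma(2\lambda+1)\Gamma(2\lambda+2)]^2}\nonumber\\
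&\times\left[\sinh\pi(\epsilon+\tau)+O(\alpha^3\rho)\right].\label{rate}
\end{align}
Everything on the right is explicit through Eqs.~(\ref{defs}), (\ref{pe}) and (\ref{lwave}). Differentiating Eq.~(\ref{pe}) converts it into a rate,
\beq\label{ImE}
\im\mathcal E_n=\frac{2p^2}{\alpha\epsilon(\nu+4p)}\im\nu_n\,[1+O(\alpha^6)].
\eeq

For fixed $\chi$, including $\chi=0$, the relative error of Eq.~(\ref{rate}) is $O(\alpha^3)$. Since $\epsilon+\tau=(2r_+\tilde\omega-w)/\kappa$, the main term is positive in the superradiant range $0<\tilde\omega<w/(2r_+)$. At lowest order we recover Detweiler's rate with the normalization of Ref.~\cite{Pani}. The formula of Ref.~\cite{Bao} has a similar structure, but uses the exponent $l-8\alpha^2/(2l+1)$ in place of $\lambda$. Its relative logarithmic correction is $-32\alpha^2\ln\alpha/(2l+1)$, whereas the true one is $-24\alpha^2\ln\alpha/(2l+1)$.

\subsection{Rainbow Corrections}

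In a rainbow spacetime the coupling depends on the frequency, and the levels solve
\beq\label{rainbow}
\omega f(\omega)=m\,\mathcal E_n\!\left(\frac{Mm}{g(\omega)}\right).
\eeq
Fix $m$, and let $f$ and $g$ be real analytic near a threshold $\omega_0$ at which $\omega f=m$, $(\omega f)'>0$ and $g>0$. Put $\alpha_0=Mm/g(\omega_0)$, $\zeta_0=\alpha_0^2\ln\alpha_0$ and $Q=g(\omega_0)/g(\omega)$. Then $\alpha=Q\alpha_0$ and $\zeta=Q^2(\zeta_0+\alpha_0^2\ln Q)$ are analytic in $(\omega,\alpha_0,\zeta_0)$. Moreover $\mathcal E_n=1+O(\alpha^2)$ uniformly in $n$. By Rouch\'e's theorem, Eq.~(\ref{rainbow}) has exactly one root $\omega_n$ in a small fixed disk about $\omega_0$. This root is simple, and hence analytic in $(\alpha_0,\zeta_0)$.

Thus, \emph{for any such rainbow functions, the frequencies $\omega_n$ are convergent series in $\alpha_0$ and $\alpha_0^2\ln\alpha_0$, on a domain independent of $n$.} The constants now depend also on $f$, $g$ and $m$. Expanding Eq.~(\ref{rainbow}) about $\re\omega_n$ gives
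\beq
\im\omega_n=\left.\frac{m\im\mathcal E_n(\alpha)}{(\omega f)'-m\alpha^2g'/(n^2g)+O(\alpha^4)}\right|_{\omega=\re\omega_n}.
\eeq

For the functions (\ref{fg}) we have $\omega_0=m$. The only requirement is $\hat\xi\equiv\xi(m/\omega_P)^s<1$, and $\alpha_0=Mm(1-\hat\xi)^{-1/2}$. Inserting $\omega/m=1-\alpha_0^2/(2n^2)+O(\alpha_0^4)$ into $g$, we find for the Schwarzschild case
\begin{align}
\frac{\re\omega_n}m&=1-\frac{\alpha_0^2}{2n^2}+\left[\frac{15}{8n^4}-\frac6{(2l+1)n^3}+\frac{s\hat\xi}{4(1-\hat\xi)n^4}\right]\alpha_0^4+O(\alpha_0^6\ln\alpha_0),\nonumber\\
\frac{\im\omega_n}m&=-\frac{2\mathcal C}{n^3}\,\alpha_0^{4l+5}\,[1+O(\alpha_0^2\ln\alpha_0)].
\end{align}
The levels therefore exist for every $s$, including $s=1$. For $s=2$ and small $\xi$, the Bohr term agrees with Ref.~\cite{BCCM}. The splitting in $l$ and the width are missing from the levels given there. At leading order the rainbow multiplies the width by $(1-\hat\xi)^{-(4l+5)/2}$.

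\subsection{Absence of Polynomial States}

Finally, let us return to the termination condition. We take $\chi=0$ and allow arbitrary complex $\tilde\omega$ and $\tilde m$, with $k\ne0$ and either sign of $k$. No smallness is assumed. A confluent Heun polynomial solution has the form
\beq
R=e^{-kz}(z-1)^{\mu}\sum_{j=0}^{n-1}c_jz^j,\qquad \mu=\pm i\epsilon,\qquad c_{n-1}\ne0 .
\eeq
Since Eq.~(\ref{radial}) is now even in $\epsilon$, the recurrence (\ref{rec}) applies for both signs, with $\sigma=\mu_1=\mu_2=\mu$. Its row $j=n$ requires $\nu=n+\mu$. For $\mu=i\epsilon$, this is the spectral equation of Ref.~\cite{BCCM}.

The definitions give $\Lambda=L+\mu^2-k\nu$, $2k\nu=-\mu^2-k^2$ and $4\alpha^2=k^2-\mu^2$. In terms of $t=\mu+k$, the condition $\nu=n+\mu$ implies
\beq\label{kt}
k=-\frac{t^2}{2n},\qquad 4\alpha^2=-t^2\left(1+\frac tn\right),
\eeq
so that $t\ne0$. The other rows read
\beq
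[j(j+1)-L+(2j+1)t]\,c_j=(j+1)^2c_{j+1}+t^2(1-j/n)\,c_{j-1},\qquad 0\le j<n .
\eeq
Rescaling $c_j=\gamma_j\mathsf v_j$ with $\gamma_j/\gamma_{j-1}=(t/j)\sqrt{1-j/n}$ turns them into
\beq\label{pencil}
(\mathsf D-L+t\,\mathsf J)\,\mathsf v=0 .
\eeq
Here $\mathsf D=\mathrm{diag}[j(j+1)]$, and $\mathsf J$ is the real symmetric tridiagonal matrix with $\mathsf J_{jj}=2j+1$ and $\mathsf J_{j,j-1}=-j\sqrt{1-j/n}$. From $\sqrt{1-y}\le1-y/2$,
\beq
n\left(\mathsf J_{jj}-|\mathsf J_{j,j-1}|-|\mathsf J_{j,j+1}|\right)\ge\frac{j^2+(j+1)^2}2=j(j+1)+\frac12 .
\eeq
By diagonal dominance, both $\mathsf J$ and $n\mathsf J-\mathsf D$ are positive definite. Equation (\ref{pencil}) then shows that
\beq
t=-\frac{\mathsf v^\dagger(\mathsf D-L)\mathsf v}{\mathsf v^\dagger\mathsf J\mathsf v}
\eeq
is real and larger than $-n$. By Eq.~(\ref{kt}), $k<0$ and $\alpha^2<0$.

Hence \emph{every polynomial solution with $k\neq0$ grows exponentially at infinity and requires $\tilde m^2<0$.} None is a quasi-bound state, whatever the coupling and the rainbow functions. The condition $\nu=n\pm i\epsilon$ reproduces the Bohr term only because it tends to $\nu=n$ as $\alpha\to0$. Its correction of order $\alpha$ is absent from the true levels (\ref{series}).

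\section{Closing remarks}

We have reduced the quasi-bound problem of a massive scalar to the exact condition (\ref{quant}), and deduced that the hydrogenic levels are convergent series in $\alpha$ and $\alpha^2\ln\alpha$. This holds for Schwarzschild and subextremal Kerr black holes, in General Relativity and for analytic rainbow functions with a simple threshold. In contrast with the levels of a star \cite{Pachon}, every black hole level contains a logarithm.

The domain of convergence is common to all $n$. It may shrink for large $l$ or near extremality, and we have not estimated its size. Our list of states is complete only for $\re\nu\ge l+1/2$, and the exclusion of polynomial states at all couplings is proved only for $\chi=0$. We have not revisited the Hawking spectrum or the observational bounds of Ref.~\cite{BCCM}. Table~\ref{tab} places our results beside the closest earlier ones.

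\begin{table}[h]
\caption{Results on the quasi-bound spectrum.}\label{tab}
\centering\footnotesize
\begin{tabular}{|l|l|l|}\hline
{\bf Quantity} & {\bf Earlier work} & {\bf This work}\\ \hline
Expansion in $\alpha$ & proved through $\alpha^4$ for $\chi=0$ \cite{Pachon} & convergent, for all $\chi<1$\\ \hline
Logarithms in the energy & none through $\alpha^5$ \cite{Baumann} & first one found for every state\\ \hline
Levels with $l=0$ & through $\alpha^5$ \cite{Baumann} & through $\alpha^7$\\ \hline
Rates & next-to-leading matching \cite{Bao} & proved through relative order $\alpha^2$\\ \hline
Rainbow levels & corrected Bohr levels, $s=2$ \cite{BCCM} & all orders, analytic $f$ and $g$\\ \hline
Polynomial states, $\chi=0$ & assumed \cite{BCCM} & excluded\\ \hline
\end{tabular}
\end{table}

\end{document}
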